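\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}{Conjecture}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\f{\mathbf f}

\begin{document}
\title{Vertex-transitive partial cubes beyond Coxeter groups and middle levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial cube is an isometric subgraph of a hypercube. The vertex-transitive partial cubes known so far are the Cayley graphs of finite Coxeter groups, the middle level graphs, and their Cartesian products. Marc proved that there are no others of valency three and raised the problem of a classification in higher valencies. We show that this list misses almost all vertex-transitive partial cubes. There is a Cartesian-prime example outside the list in every valency $d\geq 6$, and for large $d$ there are at least $2^{\sqrt d/16}$ of them. They come from a substitution operation that preserves both isometry and vertex-transitivity. We also characterize the partial cubes that arise from perfect codes. The Hamming and Golay codes give new arc-transitive examples, and the Hamming codes answer a question of Xie, Feng and Xu on regular tiled partial cubes.
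\end{abstract}

\section{Introduction}

Which subgraphs of a hypercube are as homogeneous as the hypercube itself? Brouwer, Dejter and Thomassen \cite{BDT} found that vertex-transitive induced subgraphs are very varied. For isometric subgraphs, called \emph{partial cubes}, the evidence has pointed the other way. Mulder \cite{Mulder} proved that a finite regular median graph is a hypercube. Weichsel \cite{W92} showed that a distance-regular partial cube is a hypercube, an even cycle or a middle level graph. Xie, Feng and Xu obtained the same list for 2-arc-transitive partial cubes \cite{XFX1}, and for regular partial cubes whose convex cycles all have the same length \cite{XFX2}.

Other symmetry conditions lead to reflection groups. The mirror graphs of Bre\v{s}ar, Klav\v{z}ar, Lipovec and Mohar \cite{BKLM} are exactly the Cayley graphs of finite Coxeter groups \cite{MarcMirror}. By a theorem of Winter \cite{Winter}, so are the graphs of vertex-transitive zonotopes.

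Call a graph \emph{classical} if it is a Cartesian product of middle level graphs and of Cayley graphs of finite Coxeter groups with respect to their Coxeter generators. All the graphs in these classifications are classical. Marc \cite{Marc} determined the cubic vertex-transitive partial cubes, and they are classical too. He noted that no other vertex-transitive partial cubes were known. Without claiming that the list is complete, he suggested that a similar classification might be possible in higher valencies.

For $d\geq 9$ only four classical graphs of valency $d$ are \emph{prime}, that is, not a Cartesian product of two smaller graphs. They are the middle level graph and the Cayley graphs of types $A_d$, $B_d$ and $D_d$. Our main result shows how far this is from the whole picture. Graphs are finite and are counted up to isomorphism. The \emph{dimension} of a partial cube is the least dimension of a hypercube that contains it isometrically.

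\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item For every $d\geq 6$ there is a prime, nonclassical, vertex-transitive partial cube of valency $d$.
\item For every sufficiently large $d$ there are at least $2^{\sqrt d/16}$ such graphs of valency $d$ that are Cayley graphs of $2$-groups.
\item For every sufficiently large $n$ there are at least $2^{n/(300\log_2 n)}$ vertex-transitive partial cubes of dimension $n$, whereas the number of classical ones is $2^{O(\sqrt n)}$.
\end{enumerate}
\end{thm}

The proof replaces the coordinates of a partial cube by suitable Boolean functions of new coordinates. This operation embeds every prime vertex-transitive partial cube other than $K_2$ as a convex subgraph of a larger one, which is prime and nonclassical. By iterating it we obtain a different prime example for every rooted binary tree.

The four-variable function with which we start is the Clauser--Horne--Shimony--Holt form \cite{CHSH}. Ambainis \cite{Amb} iterated an equivalent function in his work on query complexity. Composing Boolean functions is a standard device \cite{NS}, and regular colorings of hypercubes that depend on many variables have been studied as perfect colorings; see \cite{Krotov}. What is new here is the use of composition to preserve isometry and vertex-transitivity together.

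Our second source of examples is perfect codes. The middle level graph consists of the words farthest from a repetition code, and we show that every binary perfect code gives a partial cube in the same way. The Hamming code of length $7$ gives the $6$-regular Dejter graph, whose vertex-transitivity was already observed in \cite{BDT}. As far as we know, its isometry has gone unnoticed in the literature on partial cubes.

\section{Preliminaries}

This section fixes notation and gives simple tests for being isometric, prime and nonclassical. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:end} contains further consequences and open problems.

For a finite set $E$ of \emph{coordinates}, the hypercube $Q_E$ has vertex set $\{-1,1\}^E$. We write $x^S$ for the vertex obtained from $x$ by changing the coordinates in $S\subseteq E$, and abbreviate $x^{\{i\}}$ and $x^{\{i,j\}}$ to $x^i$ and $x^{ij}$. The edges are the pairs $xx^i$. The \emph{face} through $x$ with set of \emph{directions} $D$ is $\{x^S:S\subseteq D\}$; we call it a $|D|$-face. The automorphisms of $Q_E$ are the signed permutations of coordinates, and we call them \emph{symmetries}. We identify a set $G\subseteq Q_E$ with the subgraph it induces. It is \emph{isometric} if its distances agree with those of $Q_E$.

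We use the following standard facts \cite{HIK}. Let $G\subseteq Q_E$ be isometric, with no coordinate constant on $G$. Then $G$ has dimension $|E|$, and its embedding is unique up to a symmetry. The Cartesian factorizations of $G$ are the decompositions $G=G_1\times G_2$ with $G_k\subseteq Q_{E_k}$ and $E=E_1\sqcup E_2$. The intersection of $G$ with a face is \emph{convex}, that is, it contains all shortest paths of $G$ between its vertices. Every connected graph has a unique factorization into prime graphs.

A group acts \emph{regularly} if it is transitive and has trivial stabilizers. A graph with a regular group of automorphisms is a Cayley graph of that group \cite{Sab}.

For $x\in G\subseteq Q_E$ put
$$B(x)=\{i\in E: x^i\notin G\}.$$
We say that these coordinates are \emph{blocked} at $x$. The degree of $x$ is $|E|-|B(x)|$.

\begin{claim}\label{clm:iso}
A nonempty set $G\subseteq Q_E$ is isometric if and only if $x^S\notin G$ for every $x\in G$ and every nonempty $S\subseteq B(x)$.
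\end{claim}
\begin{proof}
The condition says that any distinct $x,y\in G$ differ in a coordinate that is not blocked at $x$. Equivalently, $x$ has a neighbor in $G$ that is closer to $y$ in $Q_E$. This is necessary for isometry, and it is sufficient by induction on the distance.
\end{proof}

We call a face \emph{punctured} if exactly one of its vertices lies outside $G$.

\begin{claim}\label{clm:punct}
Let $G\subseteq Q_E$ be isometric, with $|E|\geq2$.
\begin{enumerate}[(a)]
\item Join two coordinates if they are the directions of a punctured $2$-face. If the resulting graph on $E$ is connected, then $G$ is prime and has dimension $|E|$.
\item If there is a punctured $3$-face, then $G$ is not classical.
\end{enumerate}
\end{claim}
\begin{proof}
Let $G=G_1\times G_2$, and let $(z_1,z_2)$ be the missing vertex of a punctured face, say with $z_1\notin G_1$. Changing a coordinate of $z_2$ gives another vertex outside $G$. Hence all directions of the face belong to the first factor. Since the directions of a punctured $2$-face are not constant on $G$, part (a) follows.

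The same observation reduces (b) to a single middle level graph or Cayley graph of a Coxeter group. Consider the vertex opposite the missing one in a punctured $3$-face. It has three edges that pairwise lie in $4$-cycles of $G$ but do not lie in a common $3$-cube of $G$. Middle level graphs have no $4$-cycles. In a Coxeter group the three edges would correspond to pairwise commuting generators, and these do span a $3$-cube.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with examples in which few coordinates are blocked. They settle the valencies $6$ and $8$. A set $C\subseteq Q_E$ with $|C|\geq 2$ is an \emph{$e$-perfect code} if the balls of radius $e$ around its elements partition $Q_E$. Let $H(C)$ be the set of vertices at distance exactly $e$ from $C$.

Suppose that $G\subseteq Q_E$ is $d$-regular and $|E|=n$. An edge $xy$ of $G$ lies in exactly $n-1-|B(x)\cup B(y)|$ cycles of length four. This number is at least $2d-n-1$, with equality if and only if $B(x)\cap B(y)=\emptyset$. Perfect codes describe the extremal case.

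\begin{prop}\label{prop:codes}
Let $|E|=n$, $1\leq e<n$ and $d=n-e$. The following are equivalent for a nonempty set $G\subseteq Q_E$.
\begin{enumerate}[(a)]
\item $G=H(C)$ for an $e$-perfect code $C$.
\item $G$ is isometric and $d$-regular, and each edge lies in exactly $2d-n-1$ cycles of length four.
\end{enumerate}
Such a graph is prime, and it is nonclassical if $n>2e+1$.
\end{prop}

\begin{proof}
Assume (a), and let $x=c^S$ with $c\in C$ and $|S|=e$. If $i\notin S$, then $x^i$ has distance $e+1$ from $c$, and distance at most $e$ from another codeword $c'$. Distinct codewords have distance at least $2e+1$. Hence $x^i=(c')^{S'}$ with $|S'|=e$ and $S'\cap S=\emptyset$. Changing a nonempty subset of $S$, on the other hand, moves $x$ to distance less than $e$ from $c$. So $B(x)=S$, adjacent vertices have disjoint blocked sets, and $G$ is isometric by Claim \ref{clm:iso}.

Assume (b). Then $n\geq 2e+1$, and the disjointness of blocked sets gives
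\begin{equation}\label{eq:exchange}
x\in G,\quad j\in B(x),\quad i\notin B(x)\qquad\Longrightarrow\qquad x^{ij}\in G.
\end{equation}
For such $x,i,j$ put $y=x^{ij}$. Then $i\in B(y)$, because $y^i=x^j$. Let $l\in B(x)\setminus\{j\}$. If $l\notin B(y)$, then \eqref{eq:exchange} applied at $y$ gives $x^{jl}=y^{il}\in G$, contrary to Claim \ref{clm:iso}. By regularity, therefore,
$$B(y)=(B(x)\setminus\{j\})\cup\{i\}.$$
Thus $c(x)=x^{B(x)}$ satisfies $c(y)=c(x)$. Repeating such exchanges, we see that the whole sphere of radius $e$ around $c(x)$ lies in $G$, and that the map $c$ is constant on it. By Claim \ref{clm:iso}, no vertex of $G$ is closer to $c(x)$.

Let $C=\{c(x):x\in G\}$. Suppose that distinct $c,c'\in C$ have distance at most $2e$. Since $n\geq 2e+1$, some vertex has distance $e$ from $c$ and distance $e$ or $e-1$ from $c'$. Both cases contradict the previous paragraph. So the balls of radius $e$ around $C$ are disjoint. Their union is closed under taking neighbors, and hence equals $Q_E$. This proves (a).

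Finally, given distinct $i,j\in E$, take $z=c^S$ with $c\in C$, $|S|=e-1$ and $i,j\notin S$. All vertices at distance $e$ or $e+1$ from $c$ lie in $G$, so the face through $z$ with directions $i,j$ is punctured. If $n>2e+1$, choose $k$ outside $S\cup\{i,j\}\cup B(z^{ij})$. Then the face through $z$ with directions $i,j,k$ is punctured. Now apply Claim \ref{clm:punct}.
\end{proof}

The case $n=2e+1$ gives the middle level graphs.

\begin{cor}\label{cor:codes}
Let $C$ be the Hamming code of length $2^r-1$, with $r\geq3$, or the binary Golay code of length $23$. Then $H(C)$ is a prime, nonclassical, arc-transitive partial cube. Its valency is $2^r-2$ in the first case and $20$ in the second.
\end{cor}
\begin{proof}
These codes are $e$-perfect with $e=1$ and $e=3$, respectively. They are linear, so their symmetries are transitive on codewords. The stabilizers of a codeword are $GL_r(2)$ and $M_{23}$, which act $(e+1)$-transitively on coordinates \cite{MS}. An arc of $H(C)$ is specified by a codeword, a set of $e$ coordinates and one further coordinate.
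\end{proof}

The next example uses two Hamming codes, with a parity deciding which one is in force.

\begin{lem}\label{lem:eight}
For every $r\geq 2$ there is a prime, nonclassical, vertex-transitive partial cube of valency $3\cdot 2^r-4$.
\end{lem}
\begin{proof}
Let $V=\F_2^r$. We take the vertices of a hypercube of dimension $3\cdot2^r-2$ to be the triples $(X,Y_0,Y_1)$ with $X\subseteq V$ and $Y_0,Y_1\subseteq V\setminus\{0\}$. Write $\Sigma X$ for the sum of the elements of $X$, and let $j\in\{0,1\}$ be the parity of $|X|$. Put
$$\sigma(X,Y_0,Y_1)=\Sigma X+\Sigma Y_j,\qquad G=\{\sigma\neq0\}.$$
Exactly two coordinates are blocked at a vertex of $G$. One is the coordinate $\sigma$ of $Y_j$, and the other is the coordinate $\Sigma X+\Sigma Y_{1-j}$ of $X$. Once the second has been changed, $\sigma$ is zero whatever $Y_j$ is. So $G$ is isometric by Claim \ref{clm:iso}, and it has the stated valency.

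The following symmetries preserve $G$.
\begin{enumerate}[(1)]
\item Change the coordinate $0$ of $X$, and exchange $Y_0$ with $Y_1$.
\item Apply an element of $GL(V)$ to all three sets.
\item For some $v\neq0$, replace $X$ by $X+v$ and change the coordinate $v$ of $Y_1$.
\item Take the symmetric difference with a triple $(X',Y_0',Y_1')$ for which $|X'|$ is even and $\Sigma X'=\Sigma Y_0'=\Sigma Y_1'$.
\end{enumerate}
For (3), note that $\Sigma(X+v)=\Sigma X+jv$. Applying (1), (2) and (3) in turn, we can move any vertex of $G$ to one for which $j=0$, $\sigma$ is a prescribed nonzero vector, and $\Sigma X+\Sigma Y_1=0$. Any two such vertices differ by (4). Hence $G$ is vertex-transitive.

Fix a coordinate $a$ of $X$, a parity $j$, and distinct coordinates $b,b'$ of $Y_j$. Choose a triple with $|X|$ of parity $j$, with $\sigma=0$, and with $\Sigma X+\Sigma Y_{1-j}\neq a$. The face through it with directions $a,b,b'$ is punctured, and so is its subface with directions $a,b$. By Claim \ref{clm:punct}, $G$ is prime and nonclassical.
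\end{proof}

We turn to the main construction. A coordinate $j$ is \emph{sensitive} for a function $f$ at $x$ if $f(x^j)\neq f(x)$.

\begin{defi}
A function $f:Q_M\to\{-1,1\}$, where $M\neq\emptyset$, is a \emph{switch} if
\begin{enumerate}[(S1)]
\item every coordinate is sensitive at some vertex;
\item both $f^{-1}(1)$ and $f^{-1}(-1)$ are isometric;
\item some group $A_f$ of symmetries acts regularly on $Q_M$ and satisfies $f\circ a=\pm f$ for all $a\in A_f$.
\end{enumerate}
We put $m(f)=|M|$. By (S3), every vertex has the same number of sensitive coordinates, and we denote this number by $s(f)$.
\end{defi}

We fix one group $A_f$ for each switch. The identity function of one variable is a switch with $m=s=1$.

Let $\f=(f_i)_{i\in E}$ be a family of switches $f_i:Q_{M_i}\to\{-1,1\}$. The product of the $Q_{M_i}$ is a hypercube whose coordinates are divided into \emph{blocks} $M_i$. For $G\subseteq Q_E$ define
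$$F:\prod_{i\in E}Q_{M_i}\to Q_E,\qquad F(x)=(f_i(x_i))_{i\in E},\qquad G[\f]=F^{-1}(G).$$

\begin{lem}\label{lem:subst}
Let $G\subseteq Q_E$ be isometric, with no constant coordinate.
\begin{enumerate}[(a)]
\item $G[\f]$ is isometric, and a vertex $x$ has degree
$$\sum_{i\in E}m(f_i)-\sum_{i\in B(F(x))}s(f_i).$$
\item $G[\f]$ has no constant coordinate, and it contains $G$ as a convex subgraph.
\item If $G$ is prime and $|E|\geq2$, then $G[\f]$ is prime. If in addition $s(f_i)\geq2$ for some $i$, then $G[\f]$ is nonclassical.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A coordinate of the block $M_i$ is blocked at $x$ exactly when it is sensitive for $f_i$ at $x_i$ and $i\in B(F(x))$. This gives the degree.

Let $x,y\in G[\f]$ be distinct. We show that they differ in a coordinate that is not blocked at $x$. If $F(x)=F(y)$, choose $i$ with $x_i\neq y_i$. By (S2) there is a step from $x_i$ towards $y_i$ that preserves the value of $f_i$, and this step is not blocked. If $F(x)\neq F(y)$, the isometry of $G$ gives some $i\notin B(F(x))$ with $f_i(x_i)\neq f_i(y_i)$. Then $x_i\neq y_i$, and no coordinate of $M_i$ is blocked at $x$. Claim \ref{clm:iso} applies.

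(b) Choose any one coordinate $j_i$ from each block. By (S1) there are vertices $x_i$ at which $j_i$ is sensitive for $f_i$. The map $F$ restricts to an isomorphism from the face through $(x_i)_{i\in E}$ with directions $j_i$ onto $Q_E$. So this face meets $G[\f]$ in a copy of $G$. Both assertions follow.

(c) Suppose that $G[\f]$ is a product of two nontrivial factors. There are at least two blocks, so the $j_i$ in (b) can be chosen to include coordinates of both factors. Intersecting with the corresponding face gives a nontrivial factorization of $G$, a contradiction.

Now let $s(f_i)\geq2$. The coordinate $i$ is unblocked at some vertex of $G$. It is also blocked at some vertex, since otherwise $K_2$ would be a factor of $G$. As $G$ is connected, there is an edge $uu^j$ with $j\neq i$ such that $u^i\in G$ and $u^{ij}\notin G$. Choose $z$ with $F(z)=u^{ij}$. Let $a,b$ be distinct coordinates sensitive for $f_i$ at $z_i$, and let $c$ be sensitive for $f_j$ at $z_j$. By (S2) and Claim \ref{clm:iso}, changing both $a$ and $b$ also changes the value of $f_i$. Hence $F$ maps every other vertex of the face through $z$ with directions $a,b,c$ to one of $u,u^i,u^j$. This face is punctured, and Claim \ref{clm:punct} applies.
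\end{proof}

\begin{lem}\label{lem:lift}
Let $\Gamma$ be a group of symmetries of $Q_E$, and suppose that $f_i=f_j$ whenever the coordinates $i,j$ lie in the same $\Gamma$-orbit. Then there is a group $\widetilde\Gamma$ of symmetries of $\prod_i Q_{M_i}$ with the following properties.
\begin{enumerate}[(a)]
\item For each $\tilde g\in\widetilde\Gamma$ there is $g\in\Gamma$ with $F\circ\tilde g=g\circ F$.
\item If $\Gamma$ preserves $G\subseteq Q_E$ and acts on it transitively, respectively regularly, then $\widetilde\Gamma$ acts on $G[\f]$ transitively, respectively regularly.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g\in\Gamma$ as $(gu)_{\pi(i)}=\varepsilon_iu_i$, where $\pi$ permutes $E$ and $\varepsilon_i=\pm1$. A \emph{lift} of $g$ is a map
$$(\tilde gx)_{\pi(i)}=a_i(x_i),\qquad\text{where } a_i\in A_{f_i}\text{ and } f_i\circ a_i=\varepsilon_if_i.$$
The lifts of all elements of $\Gamma$ form a group $\widetilde\Gamma$, and it satisfies (a).

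Suppose that $gF(x)=F(y)$. For each $i$ there is exactly one $a_i\in A_{f_i}$ with $a_i(x_i)=y_{\pi(i)}$. Evaluating at $x_i$ shows that the sign in $f_i\circ a_i=\pm f_i$ is $\varepsilon_i$. So exactly one lift of $g$ maps $x$ to $y$. This proves (b).
\end{proof}

To use these lemmas we need a switch other than the identity. Let
$$\varphi(u_1,u_2,v_1,v_2)=\tfrac12\,(u_1v_1+u_1v_2+u_2v_1-u_2v_2).$$

\begin{lem}\label{lem:phi}
The function $\varphi$ is a switch whose two level sets are $8$-cycles. At every vertex, exactly one of $u_1,u_2$ and exactly one of $v_1,v_2$ is sensitive. The group $A_\varphi$ can be chosen to preserve each of these two pairs of coordinates.
\end{lem}

\begin{proof}
Identify the $4$-cube with the product of two $4$-cycles, on the vertex set $\Z_4\times\Z_4$, by
$$u_1+\mathrm{i}u_2=(1+\mathrm{i})\,\mathrm{i}^p,\qquad v_1+\mathrm{i}v_2=(1-\mathrm{i})\,\mathrm{i}^q,\qquad \mathrm{i}^2=-1.$$
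The product of these two numbers is $2\mathrm{i}^{p+q}$, and the sum of its real and imaginary parts is $2\varphi$. So $\varphi=1$ if $p+q\in\{0,1\}$, and $\varphi=-1$ if $p+q\in\{2,3\}$. This gives the assertion on sensitive coordinates.

Each level set is an $8$-cycle along which we alternately increase $p$ and decrease $q$. Such a cycle changes the four coordinates in a fixed cyclic order, twice over. It is therefore isometric, and every coordinate is blocked somewhere on it. Thus (S1) and (S2) hold.

Let $A_\varphi$ consist of the sixteen maps
$$(p,q)\mapsto(a+p,\,b+q)\ \ (a+b\text{ even}),\qquad (p,q)\mapsto(a-p,\,b-q)\ \ (a+b\text{ odd}).$$
They form a group, which is regular because the image of $(0,0)$ is $(a,b)$. They send $t=p+q$ to $t$, $t+2$, $1-t$ or $3-t$. Each of these maps preserves or exchanges the sets $\{0,1\}$ and $\{2,3\}$, so (S3) holds.
\end{proof}

Substituting $\varphi$ for every coordinate, we obtain the following from Lemmas \ref{lem:subst} and \ref{lem:lift}.

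\begin{cor}\label{cor:grow}
Let $G\neq K_2$ be a prime vertex-transitive partial cube of dimension $n$ and valency $d$. Then $G$ is a convex subgraph of a prime, nonclassical, vertex-transitive partial cube of dimension $4n$ and valency $2n+2d$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Valency $6$ is given by Corollary \ref{cor:codes} with $r=3$, and valency $8$ by Lemma \ref{lem:eight} with $r=2$. For $k\geq3$, Corollary \ref{cor:grow} applied to the cycle $C_{2k}$ gives valency $2k+4$.

For odd valencies take $C_{4k}$ with $k\geq2$, and color its edges alternately with two colors. Opposite edges get the same color, so there are $k$ coordinates of each color. The color-preserving automorphisms are transitive on vertices, and $k-1$ coordinates of each color are blocked at every vertex. Substitute $\varphi$ for the coordinates of one color and the identity for the others. By Lemmas \ref{lem:subst} and \ref{lem:lift}, the result is a prime, nonclassical, vertex-transitive partial cube of valency $5k-3(k-1)=2k+3$.
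\end{proof}

Since both level sets of $\varphi$ are partial cubes, substitution also produces new switches. For switches $f$ and $g$, define a function of four disjoint blocks of variables by
$$(f*g)(x_1,x_2,y_1,y_2)=\varphi\big(f(x_1),f(x_2),g(y_1),g(y_2)\big).$$

\begin{lem}\label{lem:star}
The function $f*g$ is a switch, with
$$m(f*g)=2m(f)+2m(g),\qquad s(f*g)=s(f)+s(g).$$
\end{lem}
\begin{proof}
A variable is sensitive for $f*g$ exactly when it is sensitive in its block and that block is sensitive for $\varphi$. This gives (S1), and with Lemma \ref{lem:phi} it gives the formula for $s$. For (S2), apply Lemma \ref{lem:subst}(a) to the two level sets of $\varphi$. For (S3), apply Lemma \ref{lem:lift} with $\Gamma=A_\varphi$ and with $G$ the whole $4$-cube.
\end{proof}

By a \emph{tree} we mean a finite rooted tree in which every vertex is a leaf or has two unordered children. Write $T_1*T_2$ for the tree whose root has the subtrees $T_1$ and $T_2$. Let $f_T$ be the identity switch if $T$ is a single leaf, and put
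$$f_{T_1*T_2}=f_{T_1}*f_{T_2}.$$
This is well defined up to renaming variables, because $\varphi$ is unchanged when the pairs $(u_1,u_2)$ and $(v_1,v_2)$ are exchanged. By Lemma \ref{lem:star}, $s(f_T)$ is the number of leaves of $T$, and each leaf at depth $h$ contributes $2^h$ to $m(f_T)$. For a tree with at least two leaves, set
$$G_T=f_T^{-1}(1).$$

\begin{prop}\label{prop:trees}
The graph $G_T$ is a prime partial cube of dimension $m(f_T)$ and valency $m(f_T)-s(f_T)$. It is a Cayley graph of a $2$-group, and it is nonclassical if $T$ has at least three leaves. If $G_T\cong G_{T'}$, then $T\cong T'$.
\end{prop}

\begin{proof}
The graph $G_T$ is obtained by substituting switches into the prime graph $C_8$. If $T$ has at least three leaves, one of these switches has $s\geq 2$. So Lemma \ref{lem:subst} gives the first sentence and shows that $G_T$ is nonclassical in this case. The elements $a\in A_{f_T}$ with $f_T\circ a=f_T$ form a group of order $2^{m(f_T)-1}$ that acts regularly on $G_T$.

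It remains to recover $T$. Every real function $f$ on a hypercube has a unique expression as a multilinear polynomial. Let $\Lambda(f)$ be the graph on the variables in which two variables are adjacent if they occur in a common monomial. A signed permutation of the variables does not change $\Lambda(f)$ up to isomorphism. By the uniqueness of the embedding, the graph $G_T$ therefore determines $\Lambda(f_T)$.

Let $f=f_{T_1}$ and $g=f_{T_2}$. We have
$$2(f*g)=f(x_1)g(y_1)+f(x_1)g(y_2)+f(x_2)g(y_1)-f(x_2)g(y_2).$$
By induction, each $f_T$ is homogeneous of degree $s(f_T)\geq1$. The four products involve different pairs of blocks, so no monomials cancel. Hence $\Lambda(f*g)$ consists of two disjoint copies of $\Lambda(f)$ and two disjoint copies of $\Lambda(g)$, together with all edges between the first two copies and the last two.

In particular, every $\Lambda(f_T)$ is connected. The complement of a disconnected graph is connected, so the complement of $\Lambda(f*g)$ has exactly two components. In $\Lambda(f*g)$ their vertex sets induce two copies of $\Lambda(f)$ and two copies of $\Lambda(g)$, respectively. Thus $\Lambda(f*g)$ determines the unordered pair $\Lambda(f),\Lambda(g)$. Since $\Lambda(f_T)$ has one vertex only when $T$ is a single leaf, induction shows that $\Lambda(f_T)$ determines $T$.
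\end{proof}

To prescribe the valency, put $w(T)=2m(f_T)-s(f_T)$. Then $G_{T_1*T_2}$ has valency $w(T_1)+w(T_2)$.

\begin{lem}\label{lem:onto}
Every sufficiently large integer equals $w(T)$ for some tree $T$.
\end{lem}

\begin{proof}
A leaf at depth $h$ contributes $2^{h+1}-1$ to $w$. Giving it two children increases $w$ by $b_h=6\cdot2^h-1$. So if $T$ has $n_h$ non-leaves at depth $h$, then
$$w(T)=1+\sum_h n_hb_h.$$
Every finitely supported sequence with $n_0=1$ and $0\leq n_{h+1}\leq2n_h$ comes from a tree. Note that $b_{h+1}=2b_h+1$ and $b_3=47$.

For $L\geq94$ we use the sequences
$$(n_0,n_1,n_2)=(1,2,4),\qquad n_h=4+\alpha_h+\beta_h\ \ (3\leq h\leq L),\qquad 0\leq n_{L+1}\leq3,$$
where $\alpha_h,\beta_h\in\{0,1,2\}$ and all later terms are zero. Each of them comes from a tree.

For each of the $46$ values $h=3,5,\ldots,93$, let $(\beta_h,\beta_{h+1})$ be $(2,0)$ or $(0,1)$. Let $\beta_h=0$ for $h>94$. The second choice contributes one more than the first. So $\sum\beta_hb_h$ takes every value $K+\rho$ with $0\leq\rho\leq46$, where $K$ is a constant. Put
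$$W_L=1+b_0+2b_1+4b_2+K+4\sum_{h=3}^Lb_h.$$

Given $N\geq W_{94}$, choose $L\geq 94$ with $W_L\leq N<W_{L+1}=W_L+4b_{L+1}$. Divide $N-W_L$ by $b_{L+1}$, then divide the remainder by $b_L$, and continue down to $b_3$. The first quotient is at most $3$, the other quotients are at most $2$, and the last remainder is at most $46$. Taking these numbers as $n_{L+1}$, $\alpha_L,\ldots,\alpha_3$ and $\rho$ gives $w(T)=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Let $t_h$ be the number of trees of height at most $h$. Then $t_2=4$ and $t_{h+1}=1+\binom{t_h+1}{2}\geq t_h^2/2$. Hence
$$t_h\geq2\cdot2^{2^{h-2}}\qquad(h\geq2).$$
Each of these trees has $m(f_T)\leq4^h$.

(ii) Let $d$ be large, and let $h$ be the largest integer with $4^{h+1}\leq d$. A tree $T_1$ of height at most $h$ has $w(T_1)\leq d/2$. By Lemma \ref{lem:onto} there is a tree $T_2$ with $w(T_2)=d-w(T_1)$, and then $G_{T_1*T_2}$ has valency $d$. Each tree $T_1*T_2$ arises from at most two choices of $T_1$. By Proposition \ref{prop:trees} we obtain at least $t_h/2\geq2^{2^{h-2}}$ graphs of the required kind. Since $4^{h+2}>d$, we have $2^{h-2}>\sqrt d/16$.

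(iii) Let $h$ be the least integer with $2^{h-2}\geq2\log_2n$. There are at least $n^2$ distinct prime graphs $G_T$ of dimension at most $4^h$, and $4^h<256(\log_2n)^2$. Choose $k=\lfloor n/4^h\rfloor$ of them, form their Cartesian product, and add factors $K_2$ until the dimension is $n$. The result is a vertex-transitive partial cube, and by unique factorization it determines the choice. For large $n$ the number of choices is at least
$$\binom{n^2}{k}\geq n^k\geq2^{n/(300\log_2n)}.$$

A classical graph is a product of middle level graphs and Cayley graphs of irreducible finite Coxeter groups. These factors form five infinite families, each with at most one member in any dimension, and six exceptional graphs. Dimensions add under products. So the number of classical graphs of dimension $n$ is at most the number of partitions of $n$ with parts of eleven colors, which is $2^{O(\sqrt n)}$.
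\end{proof}

\section{Concluding remarks}\label{sec:end}

Every classical partial cube is invariant under $x\mapsto-x$. Vertex-transitivity does not force this. If $T$ has an odd number of leaves, then $f_T$ is homogeneous of odd degree, so $G_T$ contains no pair of antipodal vertices of its hypercube. The smallest such $G_T$ has valency $7$, dimension $10$ and $512$ vertices.

Our examples also bear on regular partial cubes. By Proposition \ref{prop:codes}, a classification of these would contain a classification of binary $1$-perfect codes. The number of such codes grows doubly exponentially with the length, by Vasil'ev's construction \cite{MS}.

A graph is \emph{tiled} if each of its cycles is a sum modulo $2$ of $4$-cycles. Tiled partial cubes belong to the class of semi-median graphs \cite{BIKMS}. Xie, Feng and Xu \cite{XFX2} asked whether hypercubes are the only regular tiled partial cubes, and whether they are the only regular semi-median graphs. Both answers are negative, even for arc-transitive graphs.

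\begin{prop}
If $C$ is a Hamming code of length at least $7$, then $H(C)$ is tiled.
\end{prop}
\begin{proof}
Write a cycle of $H(C)$ as a sum of $2$-faces of the hypercube, and let $c\in C$. The summands that contain $c$ are given by pairs of coordinates. These pairs form a graph with even degrees, because the cycle avoids $c$. This graph is a sum of triangles.

The coordinates are the nonzero vectors of $\F_2^r$, with $r\geq3$. A linearly dependent triangle is the sum of the three independent triangles that its sides form with a vector outside its span. So we may use independent triangles only. For each of them, the corresponding $3$-face through $c$ contains no other codeword, and its six $2$-faces sum to zero. Adding all these $2$-faces removes the summands that contain $c$, and introduces none that contains a codeword. We repeat this for every $c\in C$.
\end{proof}

We have not classified the vertex-transitive partial cubes, and we do not claim that our constructions give all of them. Any classification will have to account for substitution, and for the Hamming and Golay codes. Together with \cite{Marc}, Theorem \ref{thm:main} determines for each valency other than $4$ and $5$ whether nonclassical examples exist. We do not know the answer for these two valencies.

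All our nonclassical examples contain a $3$-cube with one vertex removed as a convex subgraph. We expect that this is the only obstruction.

\begin{conj}
A finite vertex-transitive partial cube is classical if and only if it has no punctured $3$-face.
\end{conj}

\end{document}
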